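\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\osc{\mathop{\rm osc}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Long-Term Dynamics of Typical Networks of Inhibitory Pulse-Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stationary regimes of finite networks of pulse-coupled oscillators with inhibitory coupling, for almost all values of the parameters. For integrate-and-fire units with delays, the graph and the coupling strengths are arbitrary. Every ergodic regime is either an attracting periodic orbit or a finite extension of a quasi-periodic motion, and the second case requires several independent pacemakers. In particular, the topological entropy vanishes. In a strongly connected network, every trajectory in which all units fire at bounded intervals converges exponentially to a periodic orbit, so the irregular activity known as stable chaos is a transient. The same results hold for weakly coupled degrade-and-fire oscillators on any graph. For degrade-and-fire oscillators with heterogeneous all-to-all coupling of any strength, finitely many periodic orbits attract all trajectories. The proofs rest on the fact that a stationary firing sequence cannot encode a typical parameter with exponential precision.
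\end{abstract}

\section{Introduction}
What a network of oscillators does in the long run, and how this depends on its wiring, is a basic question in nonlinear dynamics. For identical pulse-coupled units with excitatory all-to-all coupling, the classical answer is synchrony \cite{MS90}. Inhibition is much less understood. Ernst, Pawelzik and Geisel analysed two units with delay and observed clusters numerically in larger populations \cite{EPG95}. Blumenthal and Fernandez proved that finite populations of identical degrade-and-fire oscillators with mean-field coupling are asymptotically periodic \cite{BF17}. Their proof uses the symmetry, which makes the cells fire in a fixed cyclic order. The extensions to other graphs \cite{BF16,F18} have to assume such an order.

In a general network the firing order keeps changing. Simulations of inhibitory integrate-and-fire networks show irregular activity with negative Lyapunov exponents, which lasts for a time exponential in the number of units \cite{ZLPT06,PT09}. This is called stable chaos, and it is expected to end on a periodic orbit. Jahnke, Memmesheimer and Timme showed that perturbations which preserve the order of events decay, and argued from this that the attractors are periodic \cite{JMT08,JMT09}. That argument needs the time margins between competing events not to close too fast, which has remained unproved. Related results under a stability assumption are in \cite{CG13}, and a discrete-time model is studied in \cite{C08}.

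The difficulty is genuine, because a discontinuous map can contract locally and still have a Cantor attractor \cite{LN18} or positive entropy \cite{KR06}. For piecewise contractions, periodicity is known to be topologically generic \cite{CB10,JL24}. It holds for almost every parameter in dimension one \cite{NPR18}, and in higher dimension under hypotheses of transversality and zero multiplicity entropy \cite{GP24}. These results require uniform contraction. An inhibitory network need not have this property, since units may fire rarely, or fall silent and cut the network into independent parts.

This paper treats integrate-and-fire networks with arbitrary graph, coupling strengths and concave potentials. Call pacemakers the source components of the graph formed by the active units. For Lebesgue almost every choice of resets, thresholds and delays, we obtain the following picture (Theorems \ref{CLASS} and \ref{CONV}, Corollary \ref{AE}).
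\begin{itemize}
\item An ergodic regime with one pacemaker is an exponentially attracting periodic orbit.
\item An ergodic regime with $d\geq 2$ pacemakers is a finite extension of a linear flow on $\T^d$. Hence the network has zero topological entropy.
\item If the graph is strongly connected, every trajectory in which all units fire at bounded intervals converges to a periodic orbit.
\item If the coupling is all-to-all, finitely many periodic orbits attract every trajectory.
\end{itemize}
The third item is the statement argued for in \cite{JMT08}. The last one also holds for identical units, in any number. The same picture holds for weakly coupled degrade-and-fire networks on any graph, and the last item holds for that model at any coupling strength (Theorem \ref{DF}). Exceptional parameters exist already for two units.

The idea of the proof is as follows. There is a deformation of the parameters which moves the discontinuities and leaves the equations for the firing times unchanged. If a margin closes exponentially fast, the preceding firing sequence determines the deformation parameter with exponential precision. However, a single universal code compresses every stationary sequence optimally without knowing the parameter. This is incompatible with such precision, except on a set of parameters of Hausdorff dimension zero.

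Section \ref{S-DEF} presents the models. Section \ref{S-BASIC} shows that a trajectory is stable when its margins close slowly, and section \ref{S-MARG} shows that they typically do. The main theorems are in section \ref{S-ASYMP}. Section \ref{S-CONC} discusses their sharpness and their limits.

\section{Definitions}\label{S-DEF}
The units $i\in\{1,\dots,N\}$ are the vertices of a directed graph $G$. An edge $j\to i$ means that every spike of $j$ sends an inhibitory pulse to $i$.

\subsection{The two models}
In an {\bf integrate-and-fire} (IF) network, unit $i$ has a phase $\phi_i$, which increases at unit speed, and a potential $U_i(\phi_i)$. The function $U_i$ is $C^1$ on $\R$, its derivative is positive and strictly decreasing, and $U_i'(-\infty)=+\infty$. The leaky neuron is the case $U_i(\phi)=1-e^{-\phi}$. When $\phi_i$ reaches the threshold $\beta_i$, the unit emits a spike and its phase is reset to $\alpha_i<\beta_i$. A pulse along $j\to i$ travels for a time $\tau_{ij}>0$ and then lowers the potential of $i$ by $\epsilon_{ij}>0$. Loops are allowed. We say that the coupling is {\bf weak} if $\sum_j\epsilon_{ij}/(\beta_j-\alpha_j)<U_i'(\beta_i)$ for all $i$.

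In a {\bf degrade-and-fire} (DF) network, unit $i$ has a level $x_i\in[0,1]$, which decreases at unit speed until it vanishes. When the repressor $\sum_jw_{ij}x_j$ decreases to $\eta_i$, the unit emits a spike and $x_i$ is reset to 1. Here $w_{ij}\geq0$ and $0<\eta_i<w_{ii}$, and initially all repressors are above threshold. The edges are the pairs $j\neq i$ with $w_{ij}>0$, and pulses arrive without delay. The coupling is {\bf weak} if $\sum_{j\neq i}w_{ij}<\eta_i$ for all $i$. This contains the regime $\epsilon<1$ of \cite{BF17}. Weak coupling keeps all levels positive, so that each unit fires at intervals shorter than 1.

A {\bf tie} occurs when a unit reaches its threshold at the instant when a pulse arrives. We allow the unit either to fire or to be held back, the pulse acting afterwards in both cases. The results hold for every way of making these choices. In the absence of ties the evolution is unique.

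Consecutive spikes of a unit are at least $r$ apart, where $r=\min(\beta_i-\alpha_i)$ or $r=\min(1-\eta_i/w_{ii})$. An IF unit therefore loses potential at a bounded rate. Since $U_i'(-\infty)=+\infty$, all phases eventually enter a fixed compact interval and stay there. We discard this initial transient. If the coupling is weak, the drift exceeds the losses and every unit fires at bounded intervals.

\subsection{Regimes and pacemakers}
We record a trajectory $\xi$ by its spikes. Two trajectories are close if their spikes in a long time window can be matched with small displacements. Let $\Omega$ be the set of trajectories defined for all $t\in\R$, with phases in the compact interval above. Because both outcomes of a tie are allowed, a limit of trajectories is a trajectory. Thus $\Omega$ is compact and metrizable, the time translations $S^t$ act on it continuously, and it contains the accumulation points of every forward trajectory. A trajectory {\bf converges exponentially} to a periodic orbit if, from some time on, its spikes match those of a periodic trajectory with errors $O(e^{-ct})$, $c>0$.

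A {\bf regime} is an ergodic invariant probability measure of the flow on $\Omega$. In a regime, each unit either fires at a positive rate, and is called {\bf active}, or never fires, and is called {\bf silent}. The active units form an autonomous sub-network. Its {\bf pacemakers} are the strongly connected components that receive no edge from the other active units. They are autonomous too. Their number $d\geq1$ is at most the largest number of pairwise non-adjacent vertices of $G$.

\subsection{A deformation of the parameters}
Given a network ${\cal N}$, let ${\cal N}_s$ be the network with parameters
\begin{equation}\label{GAUGE}
(\alpha_i+s,\ \beta_i+s,\ \tau_{ij}-s)\quad\text{(IF)},\qquad\qquad \eta_i+s\sum_jw_{ij}(j-i)\quad\text{(DF)},
\end{equation}
the others being unchanged. We only consider values of $s$ for which the delays stay positive (IF) or the coupling stays weak (DF). For leaky neurons, this deformation amounts to replacing $(\epsilon_{ij},\tau_{ij})$ by $(e^s\epsilon_{ij},\tau_{ij}-s)$.

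The sets of parameters that we meet are defined by the existence of a trajectory or a regime with some Borel property. They are therefore analytic, and in particular measurable.

\section{Basic dynamical features}\label{S-BASIC}
Until section \ref{S-DF}, the network is either an IF network or a weakly coupled DF network. The parameter $s$ ranges over a compact interval $I$, on which $r$ is a common lower bound for the interspike intervals and $\ell\geq1$ is a common upper bound for the delays. We take $I$ so short that $N|I|<r/2$. Countably many such intervals cover all admissible values. In this section all units keep firing, which is achieved by passing to the active sub-network.

\subsection{Due times and margins}
Spikes are denoted by $e,f,g$, and $t_e$ is the time of $e$. The {\bf reduced time} of a spike $e$ of unit $i$ is
\[
u_e=t_e-c_is,\qquad\text{where } c_i=1\ \text{(IF)},\quad c_i=i\ \text{(DF)}.
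\]
The pulse sent to $i$ by a spike $f$ of $j$ arrives at time $\sigma_f=u_f+\tau_{ij}+c_{ij}s$, where $c_{ij}=0$ (IF), or $c_{ij}=j$ and $\tau_{ij}=0$ (DF). In both cases $|c_{ij}-c_i|\geq1$.

Let $e$ be the last spike of $i$ and let $B$ be the set of pulses received since then. The {\bf due time} $D(B)$ is the time at which $i$ will fire if nothing more arrives. It has the form $D(B)=c_is+\Phi(u)$, with $\Phi$ as follows.
\begin{itemize}
\item (IF) Put $H_\epsilon=U_i^{-1}\circ(U_i-\epsilon)$ and $\theta=t-\phi_i$. The quantity $\theta$ equals $u_e-\alpha_i$ after the spike and is constant between pulses. A pulse of strength $\epsilon$ at time $\sigma$ replaces it by $\sigma-H_\epsilon(\sigma-\theta)$. Then $\Phi$ is $\beta_i$ plus the value obtained by applying the pulses of $B$ in chronological order. This recipe makes sense for all real arguments.
\item (DF) If $e_j$ is the latest spike of $j$ taken into account, with $e_i=e$, then
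\[
\Phi=1+\frac{\sum_jw_{ij}u_{e_j}-\eta_i}{\sum_jw_{ij}}.
\]
\end{itemize}
In particular, every spike $e$ satisfies an equation $u_e=\Phi_e(u)$. The spikes that appear as arguments are the {\bf parents} of $e$.

\begin{Lem}\label{PHI}
{\rm (i)} The functions $\Phi$ do not depend on $s$. Adding later pulses of any unit to $B$ does not decrease $\Phi$.

\noindent{\rm (ii)} We have $\Phi(u')-\Phi(u)=\sum_fp_f(u'_f-u_f)$, where the weights $p_f$ are positive and sum to 1. They are bounded below by a positive constant which depends only on bounds for the number of arguments and for the oscillations of $u$ and $u'$.

\noindent{\rm (iii)} Let $e^-$ and $e$ be consecutive spikes of a unit. Then $e^-$ is a parent of $e$. So is the last pulse received from $j$ during $[t_{e^-},t_e)$, for each $j$ that has one. All parents are emitted during $[t_{e^-}-\ell,t_e)$.
\end{Lem}
{\sl Proof.} For DF networks this is read off the formula. For IF networks, $H_\epsilon(\phi)<\phi$ and $H'_\epsilon=U_i'/U_i'\circ H_\epsilon\in(0,1)$. So a pulse increases $\theta$, through an increasing map, which gives (i). On each region where the order of the pulses is fixed, $\Phi$ is $C^1$. Its partial derivatives are products of factors $H'_\epsilon$ and $1-H'_\epsilon$, and they sum to 1. Since $H_\epsilon\circ H_{\epsilon'}=H_{\epsilon+\epsilon'}$, the function $\Phi$ is continuous across these regions. Integrating along the segment from $u$ to $u'$ gives (ii), and the lower bound follows by compactness. Item (iii) is clear. \hfill$\Box$

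\medskip
Consider a pulse $f$ from $j$ that arrives at $i$. Let $e$ be the last spike of $i$ with $t_e\leq\sigma_f$, and let $B$ be the set of pulses received during $[t_e,\sigma_f)$. The two {\bf margins} of this arrival are the non-negative numbers
\[
\sigma_f-t_e\qquad\text{and}\qquad D(B)-\sigma_f .
\]
One of them vanishes exactly when there is a tie. By Lemma \ref{PHI}, each has the form
\begin{equation}\label{MARGIN}
\pm\big(\Gamma(u)+(c_{ij}-c_i)s\big),\qquad\text{with}\qquad|\Gamma(u')-\Gamma(u)|\leq\osc(u'-u).
\end{equation}
Here $\Gamma$ does not depend on $s$, and the oscillation (maximum minus minimum) is taken over the spikes involved.

\subsection{Averaging of perturbations}
That perturbations of firing times are averaged by stochastic matrices is used in \cite{JMT08,BF16}. We need a version which tolerates long silences. Fix $L\geq\ell$ and cut time into {\bf blocks} $[bL,(b+1)L)$. A block is {\bf full} if every unit fires in it. A {\bf stretch} is a run of $q=3N+3$ consecutive full blocks.

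\begin{Lem}\label{AVER}
Suppose that the blocks $b,\dots,b+q-1$ form a stretch of a trajectory with reduced times $u$. Let $u'$ be numbers indexed by its spikes, from block $b$ up to some final time, such that $|u'-u|\leq r$ and $u'_e=\Phi_e(u')$ from block $b+2$ on. Assume that $d=1$, or that $u'=u$ on all pacemakers. If $o_k$ is the oscillation of $\delta=u'-u$ over the blocks $\geq k$, then
\[
o_{b+q-2}\leq\lambda\,o_b,
\]
where $\lambda<1$ depends only on $L$ and on the network.
\end{Lem}
{\sl Proof.} The weights of Lemma \ref{PHI}(ii) define a random walk from spikes to their parents. Start it in a block $\geq b+q-2$ and stop it on entering the blocks $\leq b+1$. By Lemma \ref{PHI}(iii), if block $k$ is full, the walk cannot jump over both blocks $k$ and $k-1$. It therefore stops in block $b$ or $b+1$, and the initial value of $\delta$ is the expectation of its final value.

Choose a unit in each pacemaker and mark its last spike in block $b+1$. By assumption, $\delta$ takes the same value at all marked spikes. It suffices to show that the walk stops at a marked spike with probability bounded below.

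The walk visits block $b+q-3$ or $b+q-4$. Suppose that it is at a spike of $i$ in a block $\geq k$ of the stretch, with $k-3\geq b+2$, and let $j\to i$. Some spike of $j$ lies in block $k-3$, and its pulse arrives before block $k-1$. The walk can follow the spikes of $i$ backwards to the first one after this arrival. From there it can step to a spike of $j$ in a block $\geq k-3$. After at most $N-1$ such moves it reaches one of the chosen units, in a block $\geq b+q-4-3(N-1)=b+2$. It can then follow that unit back to the marked spike. This path has bounded length and only involves interspike intervals shorter than $2L$. By Lemma \ref{PHI}(ii), its probability is bounded below. \hfill$\Box$

\medskip
A margin at a time later than the stretch involves only spikes in the blocks $\geq b+q-2$. Hence, after $k$ disjoint stretches, the quantities $\Gamma$ in \eqref{MARGIN} change by at most $\lambda^k$ times the initial oscillation of $\delta$.

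Stretches are frequent in every regime. Indeed, when $L$ is large, there is a positive probability that each active unit fires in each of $2q+2$ given consecutive intervals of length $L/2$. On this event the union of these intervals contains a stretch. By the ergodic theorem, there is $\kappa>0$ such that almost every trajectory has at least $\kappa t$ disjoint stretches in $[0,t]$, for all large $t$.

\subsection{Stability of tame trajectories}
A trajectory is {\bf tame} if it has no tie and if, for every $\gamma>0$, the margins at time $t$ exceed $e^{-\gamma t}$ when $t$ is large.

\begin{Pro}\label{STAB}
Let $\xi$ be tame, with a number of disjoint stretches in $[0,t]$ that grows linearly. Let $\xi'$ be a trajectory of the same network, close enough to $\xi$, and with the same pacemaker spikes if $d\geq2$. Then the spikes of $\xi'$ and $\xi$ at positive times can be matched so that
\[
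|t'_e-t_e-\bar\delta|\leq Ce^{-ct_e}
\]
for some $\bar\delta$, where $C,c>0$ depend only on $\xi$. Moreover, $\sup_e|t'_e-t_e|\to0$ as $\xi'\to\xi$, and $\bar\delta=0$ if the pacemaker spikes agree.
\end{Pro}
{\sl Proof.} Choose $T$ such that every unit fires in $(-T+\ell,0)$. We may assume that no spike of $\xi$ occurs at time $-T$ or 0. The spikes of $\xi'$ in $[-T,0]$ are then those of $\xi$, displaced by at most a small $\rho<r/2$. For the later spikes of $\xi$, define $u'_e=\Phi_e(u')$ recursively. Lemma \ref{PHI}(ii) gives $|u'-u|\leq\rho$ throughout. By Lemma \ref{AVER}, $u'-u$ converges exponentially to a constant, and the expressions for the margins at time $t$ change by at most $C\rho e^{-ct}$. Since $\xi$ is tame, they all stay positive if $\rho$ is small. It remains to check that the new times, marked by primes, obey the firing rule.

Let $e^-$ and $e$ be consecutive spikes of a unit, with $t_e>0$, and let $B$ be the set of pulses between them in $\xi$. By positivity of the first margin, these pulses arrive after $t'_{e^-}$. Take $f\in B$ and let $B'$ be the set of pulses of $B$ with new arrival time less than $\sigma'_f$. Let $g$ be an element of $B\setminus B'$ which arrives first in $\xi$. The set $B^*$ of pulses of $B$ that precede $g$ in $\xi$ is contained in $B'$. Lemma \ref{PHI}(i) and positivity of the second margin give
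\[
t'_e=D'(B)\geq D'(B')\geq D'(B^*)>\sigma'_g\geq\sigma'_f .
\]
So the unit is strictly below threshold when each pulse of $B$ arrives, and all of $B$ arrives before $t'_e$. If $t_{e^-}<0$, the pulses that precede $e^-$ still do so for small $\rho$. Consequently, the pulses between $t'_{e^-}$ and $t'_e$ are exactly those of $B$. The new times thus continue the past of $\xi'$ according to the rule and without ties. By uniqueness, they are the times of $\xi'$. \hfill$\Box$

\subsection{Periodic patterns}
The {\bf pattern} of a periodic trajectory is its family of reduced times, up to a common translation. Its {\bf frequency} is the inverse of its minimal period.

\begin{Lem}\label{PATT}
{\rm (i)} The periodic trajectories of a sub-network with $d=1$, for all $s\in I$ together, have countably many patterns.

\noindent{\rm (ii)} For almost every $\alpha$ (IF) or $\eta$ (DF), the other parameters being fixed, the frequencies of periodic trajectories of disjoint, isolated, strongly connected sub-networks are rationally independent.
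\end{Lem}
{\sl Proof.} The type of a periodic trajectory consists of the number of spikes of each unit per period, together with their equations $u_e=\Phi_e(u)$. There are countably many types.

(i) Take two trajectories of the same type, and let $\delta=u'-u$. Being an average of its earlier values, $\delta$ is bounded in forward time. So the periods agree and $\delta$ is periodic. Its maximum passes from a spike to all its parents, and so does its minimum. The ancestors of any spike include all sufficiently early spikes of the pacemaker. Hence $\delta$ is constant.

(ii) Take two trajectories of the same type in a strongly connected sub-network containing $i$, the second one with a smaller value of $\alpha_i$ (or $\eta_i$). Then $\delta_e\geq\sum_fp_f\delta_f$, with strict inequality at the spikes of $i$. If the periods were equal, the minimum of $\delta$ would propagate back to such a spike, which is impossible. Thus, for given types, a rational relation that involves the frequency of this sub-network holds for at most one value of $\alpha_i$ (or $\eta_i$). We conclude by Fubini's theorem. \hfill$\Box$

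\section{Analysis of the margins}\label{S-MARG}
A network may have uncountably many regimes, and exponentially many firing sequences of a given length. The next lemma controls all regimes at once. It uses a universal measure in the sense of Ryabko \cite{R88}.

We also need the conditional Shannon--McMillan--Breiman theorem \cite{D11}. Let $(a_n)$ be a finite-valued stationary process in an invertible ergodic system $\mu$, and let $y$ be a factor. Then $-\frac1n\log\mu(a_0\dots a_{n-1}\,|\,y)$ converges almost surely to the entropy of the process relative to $y$. If the factor has zero entropy, this limit is the entropy $h$ of the process itself.

\begin{Lem}\label{CODE}
Let $A$ be a finite alphabet, $(Y,\nu)$ a standard probability space and $C,\gamma>0$. For each word ${\bf a}\in A^n$ and each $y\in Y$, let $Z({\bf a},y)\subset I$ be covered by $C$ intervals of length $e^{-\gamma n}$, the set of pairs $(y,s)$ with $s\in Z({\bf a},y)$ being analytic. There is a set $E\subset I$ of Hausdorff dimension zero with the following property. If $s\notin E$, then for every invertible ergodic system, every $A$-valued stationary process $(a_n)$ in it and every zero entropy factor $y$ with law $\nu$, almost surely
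\[
s\in Z(a_0\dots a_{n-1},y)\quad\text{for only finitely many }n.
\]
If $Y$ is a point and the $Z({\bf a})$ are subsets of $\R^M$ of Lebesgue measure at most $Ce^{-\gamma n}$, the same holds outside a Lebesgue null set.
\end{Lem}
{\sl Proof.} Enumerate as $Q_1,Q_2,\dots$ the Markov chains on $A$ of all finite orders, with positive rational transition probabilities and uniform initial law. Put $Q=\sum_j2^{-j}Q_j$.

Consider a process as in the statement, and let $\zeta>0$. Since $h$ is the limit of the entropies of $a_0$ given $a_{-k}\dots a_{-1}$, there is a chain $Q_j$, of some order $k$, such that the expectation of $-\log Q_j(a_0\,|\,a_{-k}\dots a_{-1})$ is less than $h+\zeta/2$. By the ergodic theorem, $Q(a_0\dots a_{n-1})\geq e^{-n(h+\zeta/2)}$ for large $n$. With the theorem quoted above, we get almost surely, for large $n$,
\begin{equation}\label{UNIV}
\mu(a_0\dots a_{n-1}\,|\,y)\leq e^{\zeta n}\,Q(a_0\dots a_{n-1}).
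\end{equation}

Now cover $I$ by consecutive cells $J$ of length $e^{-\gamma n}$, and put
\[
\Psi_n(J)=\int_Y\sum_{{\bf a}\in A^n}Q({\bf a})\,{\bf 1}_{Z({\bf a},y)\cap J\neq\emptyset}\ d\nu(y).
\]
We have $\sum_J\Psi_n(J)\leq3C$, so at most $3Ce^{2\zeta n}$ cells satisfy $\Psi_n(J)>e^{-2\zeta n}$. The set $E_\zeta$ of points that lie in such a cell for infinitely many $n$ has Hausdorff dimension at most $2\zeta/\gamma$. Hence $E=\bigcap_{\zeta>0}E_\zeta$ has dimension zero. It does not depend on the process.

If $s\notin E$, there is $\zeta>0$ such that the cell of $s$ satisfies $\Psi_n(J)\leq e^{-2\zeta n}$ for large $n$. The probability that $s\in Z(a_0\dots a_{n-1},y)$ and that \eqref{UNIV} holds is then at most $e^{\zeta n}\Psi_n(J)\leq e^{-\zeta n}$. The Borel--Cantelli lemma concludes.

For the last claim, put $\Psi_n(p)=\sum_{\bf a}Q({\bf a}){\bf 1}_{Z({\bf a})}(p)$. Its integral is at most $Ce^{-\gamma n}$. So for almost every $p$ we have $\Psi_n(p)\leq e^{-\gamma n/2}$ for large $n$, and the same argument applies. \hfill$\Box$

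\begin{Pro}\label{TAME}
There is a set $E\subset I$ of Hausdorff dimension zero such that the following holds for $s\notin E$ and for every regime of every sub-network of ${\cal N}_s$. If $d=1$, or if the pacemakers are periodic with rationally independent frequencies, then almost every trajectory of the active units is tame.
\end{Pro}
{\sl Proof.} Fix the set of active units, an integer $L\geq\ell$, and rationals $\kappa,\gamma>0$ with $\lambda^\kappa\leq e^{-\gamma}$. In the second case, also fix a periodic pattern for each pacemaker, the frequencies $\omega=(\omega_1,\dots,\omega_d)$ being independent. By Lemma \ref{PATT}(i), there are countably many such data, so we may treat them one at a time.

In the first case, let $Y$ be a point and let $0<\Delta<r/2$. In the second case, let $Y=\T^d$ with Haar measure, where $y\in Y$ specifies the translate of each pattern. Time translation acts by $y\mapsto y+t\omega$. We choose $\Delta<r/2$ so that the translation by $\Delta\omega$ is uniquely ergodic.

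Let the letter $a_n$ of a trajectory record two things: the number of pulses in flight on each edge at time $n\Delta$, and the ordered list, with coincidences, of the spikes and arrivals during $[n\Delta,(n+1)\Delta)$. The alphabet is finite. Let $Z({\bf a},y)$ be the set of $s\in I$ for which the active sub-network has a trajectory with
\begin{itemize}
\item word $a_0\dots a_{n-1}={\bf a}$ and, in the second case, pacemakers in position $y$,
\item at least $\kappa n$ disjoint stretches in $[0,(n-1)\Delta)$,
\item a margin at most $e^{-\gamma n}$ at some arrival in $[(n-1)\Delta,n\Delta)$.
\end{itemize}
Take two such trajectories, with parameters $s$ and $s'$, for which the same margin in the list is small. The word matches their spikes. Matched spikes satisfy $|u'_e-u_e|\leq\Delta+N|I|<r$, so in the second case the reduced times agree on the pacemakers. From the third block of the first stretch on, the word also determines the equations $u_e=\Phi_e(u)$, and it determines the function $\Gamma$ of the small margin. Lemma \ref{AVER} and \eqref{MARGIN} give
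\[
|s-s'|\leq2e^{-\gamma n}+2r\lambda^{\kappa n}\leq(2+2r)e^{-\gamma n}.
\]
The last letter contains a bounded number of arrivals. Hence Lemma \ref{CODE} applies. Let $E$ be the union of the resulting sets over all data.

Let $s\notin E$ and let $\mu$ be a regime as in the statement. Choose $L$ and $\kappa$ so that the second item above holds almost surely for large $n$. Apply Lemma \ref{CODE} to the ergodic components of $\mu$ under $S^\Delta$. In each of them $y$ has the Haar law and zero entropy. We find that, almost surely, the third item holds for only finitely many $n$. This is true for all small rational $\gamma$. Finally, ties have probability zero, since otherwise they would recur at arbitrarily late times. \hfill$\Box$

\section{Asymptotic properties of the dynamics}\label{S-ASYMP}
\subsection{Classification of the regimes}
We call a periodic orbit {\bf attracting} if every trajectory that comes close enough to it converges to it exponentially.

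\begin{Thm}\label{CLASS}
Let ${\cal N}$ be an IF network, or a weakly coupled DF network, on an arbitrary graph. There is a set $E$ of Hausdorff dimension zero such that, for $s\notin E$, every regime of ${\cal N}_s$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] Each pacemaker fires periodically.
\item[{\rm (ii)}] If $d=1$, the regime is carried by an attracting periodic orbit.
\item[{\rm (iii)}] If the frequencies of the pacemakers are rationally independent, the regime is a finite extension of the corresponding linear flow on $\T^d$. That is, there is $k\in\mathbb N$ such that, given the positions of the pacemakers on their cycles, the trajectory of the whole network takes exactly $k$ values, with equal probabilities.
\end{itemize}
\end{Thm}
The network ${\cal N}$ is not assumed to be generic. Its units may be identical and its delays may all be equal. When the parameters vary freely, the condition in (iii) is automatic.

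\begin{Cor}\label{AE}
Fix the graph, the functions $U_i$ and the strengths $\epsilon_{ij}$ (IF), or the matrix $W=(w_{ij})$ (DF). For Lebesgue almost every $(\alpha,\beta,\tau)$, respectively almost every $\eta$ in the weak coupling range, each regime is an attracting periodic orbit if $d=1$, and a finite extension of a minimal linear flow on $\T^d$ if $d\geq2$. The flow on $\Omega$ has zero topological entropy.
\end{Cor}

\noindent
{\sl Proof of Theorem \ref{CLASS}.} We start with the set $E$ of Proposition \ref{TAME}, and enlarge it by a countable set below.

\smallskip\noindent
$\bullet$ {\sl Periodicity.} Let $d=1$ and consider the active units only. Almost every trajectory $\xi$ is recurrent and satisfies the assumptions of Proposition \ref{STAB}. Apply that proposition to $\xi'=S^t\xi$, for a large $t$ such that $\xi'$ is close to $\xi$. It gives $P>0$ such that the distance between $S^{v+P}\xi$ and $S^v\xi$ tends to 0 as $v\to+\infty$. By recurrence, $S^P\xi=\xi$. By ergodicity, the regime is carried by this orbit. The restriction of any regime to one of its pacemakers is a regime with $d=1$, so (i) follows.

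\smallskip\noindent
$\bullet$ {\sl Attraction.} By Proposition \ref{STAB}, the orbit $\xi$ is attracting within the active sub-network. We must show that silent units, which only occur in IF networks, stay silent.

Such a unit $i$ receives a periodic train of pulses. Their arrival times $u_f+\tau_{ij}$ depend on the pattern but not on $s$. Since $H'_\epsilon<1$, the equation for its phase, with the threshold ignored, has only one solution $\phi_i^*$ that is bounded in negative time. We have $\sup\phi^*_i\leq\beta_i+s$. Equality holds for at most one $s$ per pattern and unit. By Lemma \ref{PATT}(i) these values of $s$ are countable, and we add them to $E$.

Suppose now that trajectories $\xi^n\to\xi$ have a first positive time $t_n$ at which a silent unit fires. We may assume that it is always the same unit $i$. Before $t_n$, the active units remain uniformly close to $\xi$, by Proposition \ref{STAB}. So a subsequence of $S^{t_n}\xi^n$ converges to a trajectory which agrees with a translate of $\xi$ in negative time, and in which $i$ fires at time 0. This contradicts $\sup\phi_i^*<\beta_i+s$, and (ii) is proved.

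\smallskip\noindent
$\bullet$ {\sl Finite extension.} We adapt the argument for atomic disintegrations in \cite{RW01}. Disintegrate the regime $\mu$ into measures $\mu_y$ over the position $y\in\T^d$ of the pacemakers. Let $F_\rho(\xi)$ be the mass that $\mu_{y(\xi)}$ gives to the ball of radius $\rho$ around $\xi$.

For almost every $\xi$, the neighborhood given by Proposition \ref{STAB} has a mass $m>0$ for $\mu_{y(\xi)}$. The trajectories in this neighborhood with the same $y$ approach $\xi$ uniformly under the flow. By invariance, $F_\rho(S^n\xi)\geq m$ for every $\rho>0$ and all large $n$. Poincar\'e recurrence gives $F_\rho(\xi)\geq m$ for all rational $\rho$, almost surely. Therefore $\mu_{y(\xi)}(\{\xi\})>0$. This function of $\xi$ is invariant, hence almost surely constant, and so it equals $1/k$ for some integer $k$. \hfill$\Box$

\medskip\noindent
{\sl Proof of Corollary \ref{AE}.} The previous proof uses two properties of the parameter: the conclusion of Proposition \ref{TAME}, and the strict inequalities $\sup\phi_i^*<\beta_i+s$. The set where one of them fails is measurable, and it is negligible along each of the deformations \eqref{GAUGE}. By Fubini's theorem it is Lebesgue null. Lemma \ref{PATT}(ii) gives the independence of the frequencies. Finite extensions of linear flows have zero entropy, so the last claim follows from the variational principle. \hfill$\Box$

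\subsection{Convergence of individual trajectories}
Because the periodic orbits above are attracting, the classification yields statements about every initial condition.

\begin{Thm}\label{CONV}
Let the parameters be as in Theorem \ref{CLASS} or Corollary \ref{AE}.
\begin{itemize}
\item[{\rm (i)}] Every trajectory either converges exponentially to a periodic orbit, or all limit points of its time averages are mixtures of regimes with $d\geq2$.
\item[{\rm (ii)}] Let $G$ be strongly connected. Suppose that, for some $L$, the times $t$ such that every unit fires in $[t,t+L]$ have positive upper density. Then the trajectory converges exponentially to a periodic orbit.
\item[{\rm (iii)}] Suppose that any two units are joined by an edge in at least one direction, or that the coupling is weak and some unit has a path to all the others. Then there are finitely many periodic orbits, and every trajectory converges exponentially to one of them.
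\end{itemize}
\end{Thm}
For instance, item (iii) applies to any number of identical leaky neurons with all-to-all inhibition $\epsilon$ and delay $\tau$. The exceptional pairs $(\epsilon,\tau)$ meet each curve $\epsilon e^\tau={\rm const}$ in a set of dimension zero. For weakly coupled DF networks it removes, for almost all thresholds, the assumption on the firing sequence made in \cite{BF16,F18}.

\medskip\noindent
{\sl Proof.} A limit point of time averages is an invariant measure on $\Omega$, whose support consists of accumulation points of the trajectory. If regimes with $d=1$ have positive weight in its ergodic decomposition, this support contains an attracting periodic orbit. The trajectory then converges to that orbit. This proves (i).

In case (ii), some limit point gives positive mass to the closed set where every unit fires in $[0,L]$. So regimes in which all units are active have positive weight, and they have $d=1$.

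In case (iii), every regime has $d=1$, so every trajectory converges to an attracting periodic orbit. The basins of these orbits are disjoint open sets which cover the compact space $\Omega$. Hence there are finitely many of them. \hfill$\Box$

\subsection{Degrade-and-fire oscillators at any coupling strength}\label{S-DF}
At strong coupling, levels may vanish, which is the origin of the groups described in \cite{BF17}. The deformation \eqref{GAUGE} then no longer preserves the equations for the firing times. For all-to-all coupling we replace it by an analytic continuation to the mean-field case.

\begin{Thm}\label{DF}
For Lebesgue almost every $(W,\eta)$ with $w_{ij}>0$ and $0<\eta_i<w_{ii}$, the DF network has finitely many periodic orbits, and every trajectory converges exponentially to one of them.
\end{Thm}
{\sl Proof.} Let $p=(W,\eta)$ range over a closed ball $K$ in this parameter set. If $T_k$ is the last firing time of $k$, the repressor of $i$ is $\sum_kw_{ik}(T_k+1-t)^+$. So the due time of $i$ is
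\[
D_i(T)=\max_{J\neq\emptyset}D_i^J(T),\qquad D_i^J(T)=1+\frac{\sum_{k\in J}w_{ik}T_k-\eta_i}{\sum_{k\in J}w_{ik}} .
\]
A maximizing set contains the units that fired last, and no unit with $T_k+1<D_i(T)$.

Let $t_n$ be the successive firing instants, $R_n$ the set of units that fire at $t_n$, and $J_n$ the set of units whose level is positive at $t_n$, before the reset. Then $t_n-t_{n-1}<1$, $R_{n-1}\subset J_n$ and
\begin{equation}\label{REC}
t_n=D_j^{J_n}(T)\qquad\text{for } j\in R_n .
\end{equation}
We now call margins the numbers $D_i^{J_n}(T)-D_j^{J_n}(T)\geq0$, for $j\in R_n$ and $i\neq j$. They vanish exactly at ties.

Let $q$ bound the number of instants in any time interval of length 3. We use the following elementary fact twice. Suppose that the value of $\delta$ at each spike is an average of its values at the $q$ preceding instants, with weight at least $c$ on each spike of the last of them. Then all values in a group of $q$ consecutive instants put weight at least $c^q$ on one spike of the previous group. So the diameter of the set of values is multiplied by at most $1-c^q$ from one group to the next.

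\smallskip\noindent
$\bullet$ {\sl Margins close slowly.} Let the letter $a_n$ list the pairs $(R,J)$ of the instants in $[n,n+1)$. Take a word of length $n$ that occurs for some parameter in $K$. Assign the time 0 to the spikes of its first $q$ instants, and compute the later times from \eqref{REC} with an arbitrary parameter $p$. Each margin in the last letter becomes a rational function $F(p)$. By the fact above, for a true trajectory with this word and with parameter $p\in K$, the true margin differs from $F(p)$ by at most $Ce^{-\gamma_0n}$, for some $C,\gamma_0>0$.

Let $K'$ be the convex hull of $K$ and of the $N$ points $p_j$ at which all $w_{ik}=1$ and $\eta$ is the $j$th basis vector. For complex $p$ near $K'$, the rows of the linear part of \eqref{REC} still sum to 1. The map from one group to the next is taken from a finite list, so by continuity its linear part still contracts diameters uniformly. Hence the functions $F$ are holomorphic and uniformly bounded on a fixed convex complex neighborhood of $K'$.

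At $p_j$ all rows of $W$ are equal. So $D_i^J-D_j^J=1/|J|\geq1/N$ there, whatever the value of $T$. Thus no limit of the functions $F$ vanishes identically. By Lemma \ref{SUB}, for $0<\gamma\leq\gamma_0$, the parameters in $K$ for which the word can end with a margin at most $e^{-\gamma n}$ have measure at most $C'e^{-\vartheta\gamma n}$. We apply the last claim of Lemma \ref{CODE} as in Proposition \ref{TAME}. For almost every $p$, in every regime, almost every trajectory is tame.

\smallskip\noindent
$\bullet$ {\sl Tame trajectories are stable.} In a tame trajectory one unit fires at a time. Take a nearby trajectory that has fired in the same order so far, with small time differences $\delta$, and let $j$ be the next unit to fire in the first one. Integrating along the segment from $T$ to $T'$ shows that $D_j(T')-D_j(T)$ is an average of recent values of $\delta$, with weight bounded below on the latest spike. For $i\neq j$, we have $D_i(T')\geq D_i^{J_n}(T')$. So $D_i(T')-D_j(T')$ is at least the margin minus the oscillation of the recent values of $\delta$. This oscillation decays exponentially, by the fact above. If it is small initially, it stays below the margins, and the order of firing is preserved forever.

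This is the conclusion of Proposition \ref{STAB}, now for the whole network. The periodicity argument in Theorem \ref{CLASS} shows that every regime is an attracting periodic orbit. The proof of Theorem \ref{CONV}(iii) then applies. \hfill$\Box$

\section{Concluding remarks}\label{S-CONC}
The exceptional set cannot be removed. Take two DF units with $w_{12}=w_{21}=w<\frac12$, $w_{11}=w_{22}=1-w$ and $\eta_1+\eta_2=1$, where $w<\eta_2<1-w$. In the absence of ties, the variable $z=T_1-T_2-\frac{\eta_1-\eta_2}{1-2w}$ evolves from one spike to the next by
\[
z\mapsto(1-w)z+\rho-{\bf 1}_{z>0},\qquad\rho=\frac{\eta_2-w}{1-2w}.
\]
This is a contracted rotation, and the deformation \eqref{GAUGE} moves $\rho$ across $(0,1)$. Its rotation number is irrational for uncountably many $\rho$ \cite{LN18}. For these values, trajectories without ties are not asymptotically periodic.

Several pacemakers can occur for an open set of parameters, even on a strongly connected graph. In an IF network with edges $1\leftrightarrow3\leftrightarrow2$ and large $\epsilon_{31},\epsilon_{32}$, unit 3 is silenced and the other two run freely. So some assumption of activity is needed in Theorem \ref{CONV}(ii).

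Several questions remain open. Our proofs give no bound on transients or periods, and so they do not explain the exponential growth with $N$ seen in simulations. When $d\geq2$, we describe the regimes but not the approach of individual trajectories to them. We also do not treat rationally dependent pacemakers, which can persist in networks of identical units. Finally, strongly coupled DF networks on sparse graphs are not covered.

\appendix
\section{Sublevel sets of holomorphic functions}
The following standard estimate is used in section \ref{S-DF}.
\begin{Lem}\label{SUB}
Let ${\cal F}$ be a uniformly bounded family of holomorphic functions on a connected open set $O\subset\C^M$, real at real points, and such that 0 is not in its closure for locally uniform convergence. For every compact set $K\subset O\cap\R^M$, there are $C,\vartheta>0$ such that
\[
{\rm Leb}\{p\in K:\ |F(p)|\leq\rho\}\leq C\rho^\vartheta\qquad\text{for all } F\in{\cal F}\text{ and }\rho>0 .
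\]
\end{Lem}
{\sl Proof.} The closure of ${\cal F}$ is compact by Montel's theorem. Given $F_0$ in this closure and $p_0\in K$, there are $k\geq0$ and a real unit vector $v$ such that $\partial_v^kF_0(p_0)\neq0$. Hence $|\partial_v^kF|\geq c>0$ on a ball around $p_0$, for all $F$ near $F_0$. If $k=0$, the sublevel set misses this ball for small $\rho$. If $k\geq1$, we use the classical fact that $|f^{(k)}|\geq c$ on an interval implies ${\rm Leb}\{|f|\leq\rho\}\leq C_k(\rho/c)^{1/k}$ \cite{CCW99}. We apply it on each chord parallel to $v$ and integrate. Finitely many such neighborhoods cover all pairs $(F_0,p_0)$, which proves the claim. \hfill$\Box$

\end{document}
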